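\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aut}{Aut}

\title{Interpolation for Arbitrary Families with Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $D$-dimensional family of subvarieties of codimension $c$ passes through at most $D/c$
general points. This count can be too optimistic for a simple reason: The members may lie
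on larger subvarieties, for which the same count gives a smaller number.
All four exceptions to interpolation for Brill--Noether curves arise in this way.

We prove that, up to an error of at most $(c - 1)/2$ points, the count never fails for any
other reason. This holds for every irreducible family of integral subvarieties of every projective
variety, in every characteristic. In particular it applies to every component of the Hilbert scheme
of smooth curves in $\pp^r$, of any degree and genus, obstructed or not.
The error term is optimal, and in codimension two the answer is exact.

The same method gives the analogous theorem for hyperplane sections of curves.
It also shows that if the normal bundle of a general unobstructed curve
is unstable by more than $(c - 1)/2$, then the curve lies on a larger subvariety
in which it has an excess of deformations.
\end{abstract}

\section{Introduction}

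Given a family of subvarieties of a projective variety $X$, the interpolation problem asks
how many general points of $X$ lie on one of its members.
For Brill--Noether curves in $\pp^r$, it was solved in the nonspecial case in \cite{aly},
with bounded error by Larson \cite{larson}, and completely by Larson and Vogt \cite{lv}.
It has also been studied for other space curves \cite{perrin},
for varieties of minimal degree \cite{landesman}, and for del Pezzo surfaces \cite{lp}.
Each of these works relies on the geometry of the family at hand.
Here we ask what is true for all families.

\begin{defi}
A \emph{family} of codimension $c \geq 1$ on $X$ is an irreducible locally closed subvariety $\F$
of the Hilbert scheme of $X$, whose members are reduced and of pure codimension $c$.

We write $W_n(\F) \subset X^n$ for the closure of the set of $n$-tuples of points
lying on a member of $\F$, and $n(\F)$ for the largest $n \geq 0$ with $W_n(\F) = X^n$.
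\end{defi}

\noindent
By flatness of the universal family, $W_n(\F)$ does not change if $\F$ is replaced
by a dense open subset. Since $\dim W_n(\F) \leq \dim \F + n (\dim X - c)$, we have
\[n(\F) \leq \alpha(\F) := \frac{\dim \F}{c}.\]
This bound can be arbitrarily far from the truth.
Complete intersections of type $(2, b)$ in $\pp^3$, for $b \geq 3$,
form a family of dimension $b^2 + 2b + 9$; but they lie on quadrics,
and quadrics pass through only $9$ general points.
The case $b = 3$ is one of the four exceptions in \cite{lv}, namely
\[(d, g, r) \in \{(5, 2, 3), (6, 4, 3), (7, 2, 5), (10, 6, 5)\},\]
and each of the other three is likewise explained by a surface containing the curve.
We give this obstruction a name:

\begin{defi}
A family $\G$ is an \emph{envelope} of $\F$ if a general member of $\F$ is contained
in a member of $\G$. (So $\F$ is an envelope of itself.) We set
\[\beta(\F) := \min \{\alpha(\G) : \text{$\G$ is an envelope of $\F$}\}.\]
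\end{defi}

\noindent
Every envelope satisfies $n(\F) \leq n(\G) \leq \alpha(\G)$, so $n(\F) \leq \beta(\F)$.
Our main theorem is a converse, with an error that depends only on the codimension:

\begin{thm} \label{main}
Let $\F$ be any family of integral subvarieties of codimension $c$ in a projective variety $X$. Then
\[\beta(\F) - \frac{c - 1}{2} \leq n(\F) \leq \beta(\F).\]
In particular, $n(\F) = \lfloor \beta(\F) \rfloor$ if $c \leq 2$.
\end{thm}

For example, let $\F$ be any component of the Hilbert scheme of smooth irreducible curves
of degree $d$ and genus $g$ in $\pp^r$. Its dimension is at least $(r + 1)d - (r - 3)(g - 1)$.
Hence its members pass through at least
\[\frac{(r + 1)d - (r - 3)(g - 1)}{r - 1} - \frac{r - 2}{2}\]
general points, unless they lie on varieties of larger dimension
forming a family $\G$ with $\alpha(\G) < \alpha(\F)$.
No assumption is made on the Brill--Noether number,
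and $\F$ may have excess dimension or be everywhere nonreduced in the Hilbert scheme.
For space curves there is no error at all: A family of integral space curves passes through
$\lfloor \dim \F / 2 \rfloor$ general points if and only if its general member
does not lie on a surface from a family of dimension less than $\lfloor \dim \F / 2 \rfloor$.

The envelope that we produce is canonical. It is the last term of a flag,
which accounts for the dimensions of all the varieties $W_n(\F)$:

\begin{thm} \label{flag}
In the situation of Theorem~\ref{main}, a general member $Z$ of $\F$ lies in a flag of integral subvarieties
\[Z = Y_0 \subsetneq Y_1 \subsetneq \cdots \subsetneq Y_s \subsetneq Y_{s + 1} = X \qquad (s \geq 0),\]
determined by $Z$ and $\F$, with the following properties.
Let $\G_i$ be the family traced out by $Y_i$ as $Z$ varies, and put $\dim \G_{s + 1} = 0$.
\begin{enumerate}
\item[(a)] We have $\alpha(\F) = \alpha(\G_0) > \alpha(\G_1) > \cdots > \alpha(\G_s)$, and
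\[n(\F) \geq \alpha(\G_s) - \frac{\codim Y_s - 1}{2}.\]
\item[(b)] For every $n \geq 1$,
\[0 \leq \min_{0 \leq i \leq s + 1} \left(\dim \G_i + n \dim Y_i\right) - \dim W_n(\F) \leq \frac{c^2}{8}.\]
\end{enumerate}
\end{thm}

\begin{rem}
The error $(c - 1)/2$ in Theorem~\ref{main} is attained for every $c \geq 2$,
by a family of rational curves in $\pp^{c + 1}$ (Proposition~\ref{sharp}).
That family is not a whole component of the Hilbert scheme.
We do not know whether the error can be made independent of $r$
for components of the Hilbert scheme of $\pp^r$, as it is in \cite{larson}.
Nor do our results decide which envelopes a given family has;
in particular they do not recover the theorem of \cite{lv}.
\end{rem}

Following \cite{larson}, we also consider hyperplane sections.
Let $\F$ be a family of integral curves of degree $d$ in $\pp^r$, with $r \geq 2$,
which is invariant under $\aut \pp^r$, and fix a hyperplane $H$.
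The sections $C \cap H$ of general members $C$ form a family $\F_H$ of
codimension $r - 1$ on $H$, and $n(\F_H)$ is the number of general points of $H$
that such a section contains.
The members of $\F_H$ are not integral when $d > 1$, but the conclusion of Theorem~\ref{main} survives:

\begin{thm} \label{hyp}
In characteristic zero, for every such family $\F$,
\[\beta(\F_H) - \frac{r - 2}{2} \leq n(\F_H) \leq \beta(\F_H).\]
In particular, $n(\F_H) = \lfloor \beta(\F_H) \rfloor$ for space curves.
\end{thm}

Interpolation is usually studied through the normal bundle, and is closely tied to its stability;
see \cite{clv} for a survey, and \cite{cjl} for Brill--Noether curves in $\pp^4$.
The standard way to show that a normal bundle is unstable is again to find a subvariety $Y$
containing the curve. Our last theorem says that this method detects all but a bounded
amount of instability. If $Z \subset Y \subset X$, with $Z$ and $X$ smooth
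and $Y$ smooth at the generic point of $Z$, we write $N_{Z/Y}$ for the saturated subsheaf
of $N_{Z/X}$ which agrees generically with $T_Y|_Z / T_Z$.

\begin{thm} \label{normal}
Suppose that the characteristic is zero and $X$ is smooth.
Let $Z$ be a general point of a generically reduced component of the Hilbert scheme of $X$,
and assume $Z$ is smooth and irreducible, of positive dimension and of codimension $c \geq 1$.
Write $N = N_{Z/X}$ and $\alpha = h^0(N)/c$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There is an integral subvariety $Y$ with $Z \subsetneq Y \subsetneq X$,
smooth at the generic point of $Z$, such that
\[h^0(N_{Z/Y}) > \alpha \cdot \rk N_{Z/Y}.\]
\item[(ii)] Evaluation of $H^0(N)$ at $n$ general points of $Z$ is surjective for
$n \leq \alpha - (c - 1)/2$, and injective for $n \geq \alpha + (c - 1)/2$.
Moreover, every subsheaf $N' \subset N$ of rank $b \geq 1$ satisfies
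\[\frac{h^0(N')}{b} \leq \alpha + \frac{c - b}{2}.\]
\end{enumerate}
\end{thm}

\noindent
If $Z$ is a curve with $H^1(N) = 0$, then by Riemann--Roch the last inequality gives
$\mu(N') \leq \mu(N) + (c - b)/2$.
So in case (ii), the normal bundle satisfies both interpolation and semistability,
with errors independent of the degree, the genus, and the ambient variety of given dimension.

The proofs are short, and use no degeneration.
Fix $n$ general points of $Z$, and look at the subvariety swept out by the deformations
of $Z$ that pass through them. These subvarieties shrink as $n$ grows.
If they shrink at every step, then fewer than $c$ of them lie strictly between $Z$ and $X$,
and the dimension count is nearly correct.
If they pause for even one step, then by symmetry among the points, the subvariety at
which they pause does not depend on the points at all. It is therefore an envelope,
and we can compute exactly how many parameters it depends on.

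The linear form of this pausing argument is known in the theory of secant varieties.
It goes back to Palatini and \AA dlandsvik \cite{ad},
and was used by Blomenhofer and Casarotti \cite{bc} to bound defectivity
for varieties invariant under a group acting irreducibly.
Our argument runs it on subvarieties instead of tangent spaces.
In doing so we borrow from model theory the idea of recovering the field of definition
of a variety from a sequence of independent generic points (see \cite{pillay}).
For rational curves on threefolds, the surfaces swept out in this way were studied by Shen \cite{shen}.

\paragraph{Note:} We work over an algebraically closed field $k$, and varieties $X$ are integral.
The characteristic is arbitrary in Section~\ref{sec:main}, and zero afterwards.

\section{Proof of Theorem~\ref{main}} \label{sec:main}

Write $r = \dim X$. Fix an algebraically closed extension $\Omega$ of $k$,
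of uncountable transcendence degree.
If $u$ is a finite collection of $\Omega$-points of $X$ or of its Hilbert scheme,
we write $k(u) \subset \Omega$ for the field generated by their residue fields,
$\overline{k(u)}$ for its algebraic closure in $\Omega$,
and $\dim(u)$ for its transcendence degree over $k$. We set
\[\dim(u/v) = \dim(u, v) - \dim(v).\]
This depends on $v$ only through $\overline{k(v)}$, and does not increase when that field is enlarged.

A closed subscheme $Y \subset X_\Omega$ is defined over a subfield $K$ if and only if
its Hilbert point $[Y]$ is a $K$-point.
For $x \in X(\Omega)$ and $K = \overline{k(v)}$, the \emph{locus of $x$ over $K$}
is the smallest closed subvariety of $X_\Omega$ which is defined over $K$ and contains $x$.
Because $K$ is algebraically closed, it is integral, it has dimension $\dim(x/v)$, and it is smooth at $x$.

If $Y \subset X_\Omega$ is reduced and of pure positive codimension,
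then a dense open subset of the closure of $[Y]$ in the Hilbert scheme of $X$
is a family of dimension $\dim([Y])$. We call it the family \emph{traced out} by $Y$.
If $Y$ contains the geometric generic member of a family $\F$, it is an envelope of $\F$,
since containment is a closed condition.

\begin{defi} \label{def:uniform}
A finite or infinite sequence $x_1, x_2, \ldots$ in $X(\Omega)$ is \emph{uniform} if, for finite sets $S$ of indices,
the dimension of $x_S := (x_j)_{j \in S}$ is a function $f(\# S)$ of the size of $S$ only. We then put
\[a_n = f(n) - f(n - 1) \quad \text{and} \quad \sigma(e) = \sum_n \max(a_n - e, 0).\]
We say that $e$ is a \emph{repeated value} if $a_{m + 1} = a_{m + 2} = e$ for some $m \geq 0$.
\end{defi}

\noindent
Note that $a_n = \dim(x_j / x_S)$ whenever $\# S = n - 1$ and $j \notin S$.
Hence $r \geq a_1 \geq a_2 \geq \cdots \geq 0$.
The envelopes will come from the following lemma.

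\begin{lm} \label{lm:pause}
Let $x_1, x_2, \ldots$ be uniform, and suppose $a_{m + 1} = a_{m + 2} = e$.
For each index $j$, the locus $V_j$ of $x_j$ over $\overline{k(x_S)}$ is the same
for all $m$-element sets $S$ with $j \notin S$; it has dimension $e$.
Moreover, for any finite set of indices $J \supset \{1, \ldots, m + 1\}$,
\[\dim\left(([V_j])_{j \in J}\right) = \sigma(e).\]
\end{lm}
\begin{proof}
Let $S \subset T$ be sets of $m$ and $m + 1$ indices, not containing $j$.
The locus of $x_j$ over $\overline{k(x_T)}$ is contained in its locus over $\overline{k(x_S)}$.
Both are integral of dimension $e$, so they are equal.
Thus the locus is unchanged when one element of $S$ is exchanged for another index different from $j$.
Any two choices of $S$ are connected by such exchanges, which proves the first claim.

Let $y = ([V_j])_{j \in J}$. Any set $T$ of $m + 1$ indices contains, for each $j$,
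an $m$-element subset which avoids $j$. Therefore
\begin{equation} \label{defined}
k(y) \subset \overline{k(x_T)} \quad \text{whenever $\# T = m + 1$.}
\end{equation}
Let $j \leq m + 1$, and apply this to $T = \{1, \ldots, m + 2\} \smallsetminus \{j\}$. We obtain
\[e = \dim(x_j / x_T) \leq \dim(x_j / y, x_1, \ldots, x_{j - 1}) \leq \dim V_j = e,\]
where the second inequality holds because $x_j \in V_j$ and $V_j$ is defined over $k(y)$.
Summing over $j$, and using \eqref{defined} for $T = \{1, \ldots, m + 1\}$, gives
\[f(m + 1) = \dim(y, x_1, \ldots, x_{m + 1}) = \dim(y) + (m + 1) e.\]
Finally, $a_n \geq e$ for $n \leq m + 1$ and $a_n \leq e$ for $n > m + 1$,
so $f(m + 1) - (m + 1)e = \sigma(e)$.
\end{proof}

Between repeated values, the function $\sigma$ is close to linear:

\begin{lm} \label{lm:numeric}
Consider a uniform sequence, and an integer $e_0 < r$ such that all $a_n \geq e_0$ and $\sigma(e_0) < \infty$.
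Let $e_1 < \cdots < e_s$ be the repeated values lying strictly between $e_0$ and $r$, and put $e_{s + 1} = r$.
Let $n_0$ be the number of indices $n$ with $a_n = r$. Then:
\begin{enumerate}
\item[(a)] The numbers $\sigma(e_i) / (r - e_i)$, for $0 \leq i \leq s$, are strictly decreasing.
\item[(b)] We have
\[n_0 \geq \frac{\sigma(e_s)}{r - e_s} - \frac{r - e_s - 1}{2}.\]
\item[(c)] For every integer $e$ with $e_i \leq e \leq e_{i + 1}$,
\[\sigma(e) \geq \frac{(e_{i + 1} - e) \, \sigma(e_i) + (e - e_i) \, \sigma(e_{i + 1})}{e_{i + 1} - e_i}
- \frac{(e - e_i)(e_{i + 1} - e)}{2}.\]
\end{enumerate}
\end{lm}
\begin{proof}
We have $\sigma(r) = 0$, and for $e_0 < e < r$,
\[\sigma(e - 1) - 2\sigma(e) + \sigma(e + 1) = \#\{n : a_n = e\}.\]
So $\sigma$ is convex, with positive second difference at each of $e_1, \ldots, e_s$.
For $1 \leq i \leq s$, its graph at $e_i$ is therefore strictly below the chord
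from $e_{i - 1}$ to $r$, which is (a).

As $(a_n)$ is nonincreasing, a value which is not repeated occurs at most once.
Writing $q = r - e_s$, this gives
\[\sigma(e_s) \leq n_0 q + (q - 1) + (q - 2) + \cdots + 1 = n_0 q + \frac{q(q - 1)}{2},\]
which is (b). For the same reason, $\sigma(e) - e^2/2$ is concave on the integers from
$e_i$ to $e_{i + 1}$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}]
Let $Z \subset X_\Omega$ be the geometric generic member of $\F$, so $\dim([Z]) = \dim \F$,
and let $e_0 = \dim Z = r - c$.
Choose $x_1, x_2, \ldots \in Z(\Omega)$ successively, so that the locus of $x_j$ over
$\overline{k([Z], x_1, \ldots, x_{j - 1})}$ is $Z$. Then
\begin{equation} \label{indep}
\dim([Z], x_S) = \dim \F + e_0 \cdot \# S
\end{equation}
for every finite $S$. Indeed, this holds for initial segments by construction,
and it passes to subsets because each point contributes at most $e_0$.

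Let $\U_n$ be the $n$-fold fiber power over $\F$ of the universal family.
It is flat over $\F$ with integral fibers, hence irreducible of dimension $\dim \F + n e_0$.
By \eqref{indep}, if $\# S = n$ then $([Z], x_S)$ lies over its generic point.
Consequently our sequence is uniform, with
\[f(n) = \dim W_n(\F).\]
In particular, $n(\F)$ is the number $n_0$ of indices with $a_n = r$.
Equation \eqref{indep} also gives $a_n \geq e_0$ and $f(n) \leq \dim \F + n e_0$.
So $\sigma(e_0)$ is finite, and $e_0$ is a repeated value.

Now let $e = a_{m + 1} = a_{m + 2}$ be any repeated value, and let $V_j$ be as in Lemma~\ref{lm:pause}.
Given two indices $j \neq j'$, choose an $m$-element set $S$ avoiding both.
The variety $V_j$ is defined over $\overline{k(x_S)}$ and contains $x_j$,
whose locus over $\overline{k([Z], x_S)}$ is $Z$ by \eqref{indep}.
Hence $Z \subset V_j$. In particular $x_{j'} \in V_j$, and so $V_{j'} \subset V_j$.
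All the $V_j$ are thus equal to a single integral variety $Y(e) \supset Z$ of dimension $e$,
and Lemma~\ref{lm:pause} gives
\begin{equation} \label{params}
\dim([Y(e)]) = \sigma(e).
\end{equation}
The varieties $Y(e)$ are nested, being loci of a single point over nested fields, and $Y(e_0) = Z$.

They do not depend on the chosen sequence. Indeed, $Y(e)$ is determined by any $m + 1$ of its terms.
Given $m + 1$ terms from each of two sequences, choose $m + 1$ further points of $Z$,
generic and independent over all of them. Either set of terms, followed by these points,
can be continued to a sequence as above. So both sets give the same variety as the new points do.

With $e_i$ as in Lemma~\ref{lm:numeric}, put $Y_i = Y(e_i)$ for $0 \leq i \leq s$.
This flag spreads out to a general member of $\F$.
By \eqref{params}, we have $\dim \G_i = \sigma(e_i)$; this also holds for $i = s + 1$.
Part (a) of the theorem is now Lemma~\ref{lm:numeric}(a) and (b).

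For part (b), note that $\sigma(e) + ne \geq a_1 + \cdots + a_n = f(n)$ for all $e$, with equality for $e = a_n$.
Taking $e = e_i$ gives the lower bound. For the upper bound, choose $i$ with $e_i \leq a_n \leq e_{i + 1}$.
Adding the linear function $ne$ to both sides of Lemma~\ref{lm:numeric}(c), we get
\[f(n) = \sigma(a_n) + n a_n \geq \min\left(\sigma(e_i) + n e_i, \ \sigma(e_{i + 1}) + n e_{i + 1}\right)
- \frac{(e_{i + 1} - e_i)^2}{8},\]
and $e_{i + 1} - e_i \leq c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound was noted in the introduction.
The lower bound follows from Theorem~\ref{flag}(a), since $\G_s$ is an envelope of codimension at most $c$.
If $c \leq 2$, the integer $n(\F)$ lies between $\beta(\F) - 1/2$ and $\beta(\F)$,
so it equals $\lfloor \beta(\F) \rfloor$.
\end{proof}

\section{The Normal Bundle}

We now translate the above into statements about $N = N_{Z/X}$,
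under the hypotheses of Theorem~\ref{normal}.
Let $\F$ be a smooth dense open subset of the given component, parametrizing smooth irreducible subvarieties.
We keep the notation of the proof of Theorem~\ref{flag}, and write
\[h = h^0(N) = \dim \F = \sigma(e_0).\]

\begin{lm} \label{lm:sections}
Let $Z$ be a general member of $\F$.
\begin{enumerate}
\item[(a)] For general $p_1, \ldots, p_n \in Z$, the map $H^0(N) \to \bigoplus_j N|_{p_j}$
has rank $\sum_{j \leq n} (a_j - e_0)$.
\item[(b)] Every subsheaf $N' \subset N$ of rank $b$ satisfies $h^0(N') \leq h - \sigma(e_0 + b)$.
\item[(c)] Each $Y_i$ is smooth at the generic point of $Z$, and equality holds in (b) for $N' = N_{Z/Y_i}$.
\end{enumerate}
\end{lm}
\begin{proof}
The differential of $\U_n \to X^n$ at $(Z, p_1, \ldots, p_n)$ is injective on the tangent space to
the fiber $Z^n$, which has dimension $n e_0$. The induced map on quotients is the map in (a).
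By generic smoothness the differential has rank $f(n)$ at a general point, which proves (a).

At a general point $p$, the image of $H^0(N')$ in $N|_p$ has dimension at most $b$.
The kernel of evaluation on $H^0(N')$ is contained in the kernel on $H^0(N)$.
So (a) gives, for every $n$,
\[h^0(N') \leq nb + h - \sum_{j \leq n} (a_j - e_0) = h - \sum_{j \leq n} (a_j - e_0 - b).\]
Taking $n$ to be the number of indices with $a_j > e_0 + b$ proves (b).

It is enough to check (c) for the geometric generic member $Z$.
The variety $Y_i$ is a locus of $x_1 \in Z$, so it is smooth at $x_1$, and hence at the generic point of $Z$.
Let $B \subset \F_\Omega$ be the locus of $[Z]$ over $\overline{k([Y_i])}$. By \eqref{params},
\[\dim B = \dim([Z] / [Y_i]) \geq \dim([Z]) - \dim([Y_i]) = h - \sigma(e_i).\]
Containment in $Y_i$ is a closed condition defined over $k([Y_i])$,
so the universal family over $B$ maps into $Y_i$.
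The sections of $N$ in $T_{[Z]} B$ therefore lie in $N_{Z/Y_i}$ generically,
and thus everywhere, as $N_{Z/Y_i}$ is saturated.
So $h^0(N_{Z/Y_i}) \geq h - \sigma(e_i)$, while $\rk N_{Z/Y_i} = e_i - e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Suppose first that $s \geq 1$, and take $Y = Y_s$.
By Lemma~\ref{lm:numeric}(a), we have $\sigma(e_s) < \alpha \cdot (r - e_s)$.
Lemma~\ref{lm:sections}(c) then gives
\[h^0(N_{Z/Y}) = h - \sigma(e_s) > \alpha \cdot (r - e_0) - \alpha \cdot (r - e_s) = \alpha \cdot \rk N_{Z/Y},\]
which is (i).

Now suppose $s = 0$. Let $n_1$ be the number of indices with $a_j > e_0$.
By Lemma~\ref{lm:sections}(a), evaluation at $n$ general points is surjective for $n \leq n_0$,
and injective for $n \geq n_1$.
Lemma~\ref{lm:numeric}(b) gives $n_0 \geq \alpha - (c - 1)/2$.
Each of the values $1, \ldots, c - 1$ is taken at most once by $a_j - e_0$, so
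\[h = \sum_{j \leq n_1} (a_j - e_0) \geq c n_1 - \frac{c(c - 1)}{2};\]
that is, $n_1 \leq \alpha + (c - 1)/2$. Finally, Lemma~\ref{lm:numeric}(c) gives
\[\sigma(e_0 + b) \geq \alpha \cdot (c - b) - \frac{b(c - b)}{2},\]
and substituting this in Lemma~\ref{lm:sections}(b) completes the proof of (ii).
\end{proof}

For rational curves, the repeated values can be read off from the splitting type.
This yields a statement of Grauert--M\"ulich type for normal bundles
(compare \cite{shen} for threefolds):

\begin{cor}
In the situation of Theorem~\ref{normal}, suppose that $Z \simeq \pp^1$ and
$N \simeq \oo(d_1) \oplus \cdots \oplus \oo(d_c)$, with $d_1 \geq \cdots \geq d_c \geq 0$.
If $d_b \geq d_{b + 1} + 2$, then
\[\oo(d_1) \oplus \cdots \oplus \oo(d_b) = N_{Z/Y}\]
for a subvariety $Y$ of dimension $b + 1$ in the flag of Theorem~\ref{flag}.
\end{cor}
\begin{proof}
By Lemma~\ref{lm:sections}(a), we have $a_j - 1 = \#\{l : d_l \geq j - 1\}$.
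This equals $b$ for both $j = d_{b + 1} + 2$ and $j = d_{b + 1} + 3$, so $b + 1$ is a repeated value.
It also gives $\sigma(b + 1) = \sum_{l > b} (d_l + 1)$.
By Lemma~\ref{lm:sections}(c), the corresponding subbundle $N_{Z/Y}$ has rank $b$,
and has $\sum_{l \leq b} (d_l + 1)$ independent sections.
Its splitting type $d_1' \geq \cdots \geq d_b'$ satisfies $d_l' \leq d_l$, which forces $d_l' = d_l$ for all $l \leq b$.
It therefore maps to zero in $\oo(d_{b + 1}) \oplus \cdots \oplus \oo(d_c)$.
\end{proof}

\section{General Points in a Hyperplane Section}

The points of a hyperplane section are not independent over the curve,
and there are only finitely many of them.
But Lemma~\ref{lm:pause} requires only uniformity, which here comes from monodromy.
We use the following classical fact \cite[Chapter~III, \S 1]{acgh}:
In characteristic zero, the monodromy group of the points of a general hyperplane section of an
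integral curve of degree $d$ is the full symmetric group $S_d$.

\begin{lm} \label{lm:monodromy}
Let $\F$ be as in Theorem~\ref{hyp}, and let $\{x_1, \ldots, x_d\} \subset H(\Omega)$
be the geometric generic member of $\F_H$. Then $x_1, \ldots, x_d$ is a uniform sequence.
\end{lm}
\begin{proof}
Consider the variety of tuples $(C, H', p_1, \ldots, p_d)$, where $C$ is a member of $\F$,
and $H'$ is a hyperplane meeting $C$ in the $d$ distinct points $p_1, \ldots, p_d$.
It is smooth over $\F$, with irreducible fibers by the above fact; so it is irreducible.
Its projection to the space of hyperplanes is equivariant for $\aut \pp^r$,
which acts transitively on hyperplanes with connected stabilizers.
Hence the fiber over $H$ is irreducible too.

The closure of the image of this fiber in $H^d$ is thus an irreducible variety,
invariant under $S_d$, and $(x_1, \ldots, x_d)$ lies over its generic point.
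Its projections to any $n$ of the factors therefore have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Only the lower bound needs proof.
Apply the results of Section~\ref{sec:main} to the sequence of Lemma~\ref{lm:monodromy},
with $X = H$ (so with $r - 1$ in place of $r$) and $e_0 = 0$.
A general $n$-tuple in $H^n$ has distinct entries. So it lies on a member of $\F_H$
if and only if $n \leq d$ and $f(n) = n(r - 1)$; that is, $n(\F_H) = n_0$.

We claim that $\F_H$ has an envelope $\G$ of codimension $q = r - 1 - e_s$ with $\dim \G \leq \sigma(e_s)$.
If $s = 0$, we take $\G = \F_H$, whose dimension is $f(d) = \sigma(0)$.
Otherwise $e_s$ is a repeated value, and Lemma~\ref{lm:pause} provides integral subvarieties
$V_j \ni x_j$ of dimension $e_s$ with
\[\dim([V_1], \ldots, [V_d]) = \sigma(e_s).\]
Their reduced union contains all the $x_j$, and is defined over $\overline{k([V_1], \ldots, [V_d])}$.
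The family that it traces out is the required envelope.

By Lemma~\ref{lm:numeric}(b), we conclude that
\[n(\F_H) \geq \alpha(\G) - \frac{q - 1}{2} \geq \beta(\F_H) - \frac{r - 2}{2}. \qedhere\]
\end{proof}

\begin{rem}
Curves entered only through Lemma~\ref{lm:monodromy}.
So the conclusion of Theorem~\ref{main} holds, in any characteristic,
for every family of finite subsets of $X$ whose monodromy is the full symmetric group.
\end{rem}

\section{Sharpness of the Error}

Let $c \geq 2$, and let $\gamma(t)$ be the column vector with entries $1, t, \ldots, t^{c - 1}$.
For a symmetric $c \times c$ matrix $A$, let $C_A \subset \pp^{c + 1}$ be the closure of the rational curve
\[\{(t, A \gamma(t))\} \subset \mathbb{A}^1 \times \mathbb{A}^c.\]
The curve determines $A$. So for general $A$ these curves form a family $\F$
of codimension $c$ and dimension $c(c + 1)/2$.
To bound its envelopes, we use the following lemma.

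\begin{lm} \label{lm:sym}
Let $T$ be a vector space of symmetric $c \times c$ matrices,
and let $b(T)$ be the dimension of $\{A \gamma(t) : A \in T\}$ for general $t$. Then
\[\dim T \leq \frac{c + 1}{2} \cdot b(T).\]
\end{lm}
\begin{proof}
Identify $A$ with $A(u, t) = \gamma(u)^{\mathsf{T}} A \gamma(t)$,
a symmetric form of bidegree $(c - 1, c - 1)$ on $\pp^1 \times \pp^1$.
Then $b(T)$ is the dimension of the space $T_t = \{A(\cdot, t) : A \in T\}$ of binary forms, for general $t$.
It is invariant under the diagonal action of $\mathrm{SL}_2$.

Since $b(T + T') + b(T \cap T') \leq b(T) + b(T')$, the subspaces which maximize
$\dim T - \frac{c + 1}{2} \cdot b(T)$ are closed under sums.
The largest of them is invariant under $\mathrm{SL}_2$,
so it suffices to prove the inequality for invariant $T$.

In that case $T_t$ has dimension $b = b(T)$ for all $t$, and is invariant under the stabilizer of $t$.
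The only $b$-dimensional space of binary forms of degree $c - 1$ with this invariance
consists of the forms vanishing to order at least $c - b$ at $t$.
Hence every $A \in T$ is the product of $(u - t)^{c - b}$ with a form of bidegree $(b - 1, b - 1)$,
which is symmetric if $c - b$ is even, and skew-symmetric if $c - b$ is odd.
Thus $\dim T \leq b(b + 1)/2 \leq b(c + 1)/2$.
\end{proof}

\begin{prop} \label{sharp}
The family $\F$ satisfies $n(\F) = 1$ and $\beta(\F) = (c + 1)/2$.
So the lower bound in Theorem~\ref{main} is an equality for $\F$.
\end{prop}
\begin{proof}
The curves $C_A$ cover $\mathbb{A}^{c + 1}$.
But any two points $(t_1, v_1)$ and $(t_2, v_2)$ of $C_A$ satisfy the nontrivial equation
$\gamma(t_2)^{\mathsf{T}} v_1 = \gamma(t_1)^{\mathsf{T}} v_2$. So $n(\F) = 1$.

We have $\alpha(\F) = (c + 1)/2$. Let $\G$ be any envelope, of codimension $q$.
Some member $Y$ of $\G$ contains $C_A$ for all $A$ in an irreducible variety $B$ of symmetric matrices with
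$\dim B \geq \dim \F - \dim \G$.
The map $B \times \mathbb{A}^1 \to \mathbb{A}^{c + 1}$ given by $(A, t) \mapsto (t, A\gamma(t))$
has image in $Y$, so its differential at a general point has rank at most $\dim Y = c + 1 - q$.
This rank is $1 + b(T)$, where $T$ is the tangent space to $B$. By Lemma~\ref{lm:sym},
\[\dim \G \geq \dim \F - \dim T \geq \frac{c(c + 1)}{2} - \frac{(c - q)(c + 1)}{2} = \frac{q(c + 1)}{2}.\]
Hence $\alpha(\G) \geq (c + 1)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad}
B.~\AA dlandsvik.
Joins and higher secant varieties.
\emph{Math. Scand.} 61 (1987), 213--222.

\bibitem{acgh}
E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris.
\emph{Geometry of Algebraic Curves, Volume I}.
Springer, 1985.

\bibitem{aly}
A.~Atanasov, E.~Larson, and D.~Yang.
Interpolation for normal bundles of general curves.
\emph{Mem. Amer. Math. Soc.} 257 (2019). arXiv:1509.01724.

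\bibitem{bc}
A.~T. Blomenhofer and A.~Casarotti.
Nondefectivity of invariant secant varieties.
Preprint, 2023.

\bibitem{cjl}
I.~Coskun, E.~Jovinelly, and E.~Larson.
Stability of normal bundles of Brill--Noether curves in $\pp^4$.
arXiv:2608.01511.

\bibitem{clv}
I.~Coskun, E.~Larson, and I.~Vogt.
Stability of natural bundles on curves.
arXiv:2602.03944.

\bibitem{landesman}
A.~Landesman.
Interpolation of varieties of minimal degree.
\emph{Int. Math. Res. Not.} (2018).

\bibitem{lp}
A.~Landesman and A.~Patel.
Interpolation problems: del Pezzo surfaces.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019).

\bibitem{larson}
E.~Larson.
Interpolation for curves in projective space with bounded error.
arXiv:1711.01729.

\bibitem{lv}
E.~Larson and I.~Vogt.
Interpolation for Brill--Noether curves.
\emph{Forum Math. Pi} 11 (2023). arXiv:2201.09445.

\bibitem{perrin}
D.~Perrin.
Courbes passant par $m$ points g\'en\'eraux de $\pp^3$.
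\emph{M\'em. Soc. Math. France} 28--29 (1987).

\bibitem{pillay}
A.~Pillay.
\emph{Geometric Stability Theory}.
Oxford University Press, 1996.

\bibitem{shen}
M.~Shen.
On the normal bundles of rational curves on Fano $3$-folds.
\emph{Asian J. Math.} 16 (2012).

\end{thebibliography}

\end{document}
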